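# Stability of Hilbertianity and Mosco convergence under local CD(K,∞) or measure contraction bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrosio, Nobili, Renzi and Vitillaro proved that the finite-dimensional local RCD condition is stable under measured Gromov convergence. We prove stability of the local RCD(K,∞) condition, with no dimension, doubling, strong convexity or non-branching hypothesis. We also prove that infinitesimal Hilbertianity is stable when the curvature-dimension condition is replaced by a local measure contraction property. Under local CD(K,∞) bounds alone, the $p$-Cheeger energies Mosco converge for every $1\le p<\infty$. For essentially non-branching MCP(K,N) spaces and $p>1$, we replace the known constant $2^N$ in the lower semicontinuity inequality by the optimal constant $1$.

## 1. Introduction

### Setting

Throughout, $(Z,d)$ is a complete separable metric space and $m_n,m$ are Borel measures that are finite on bounded sets. We assume $m_n\to m$ in duality with $C_{bs}(Z)$, the bounded continuous functions with bounded support. This is the extrinsic form of pointed measured Gromov (pmG) convergence [GMS].

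We write $f_n\rightharpoonup f$ in $L^p$ if $f\in L^p(m)$, $\sup_n\|f_n\|_{L^p(m_n)}<\infty$, and $f_nm_n\to fm$ in the same duality. The conjugate exponent of $p$ is $q$. Balls are open, $A^\rho=\{d(\cdot,A)\le\rho\}$, and $\langle u\rangle_B$ is the average of $u$ on $B$. Geodesics are minimizing and have constant speed on $[0,1]$, and $e_t(\gamma)=\gamma_t$.

We consider the following properties of a measure $m$ on an open set $U\subset Z$.

* **CD(K,∞) on $U$.** Any two probability measures of finite entropy, with bounded supports at positive distance from $Z\setminus U$, are joined by an optimal geodesic plan $\pi$ such that $\mu_t=(e_t)_\#\pi$ satisfies
$$\mathrm{Ent}_m(\mu_t)\le(1-t)\mathrm{Ent}_m(\mu_0)+t\,\mathrm{Ent}_m(\mu_1)-\tfrac K2t(1-t)W_2^2(\mu_0,\mu_1).$$
* **MC(N) on $U$.** For each ball $B=B(y,r)\subset U$ with $y\in\operatorname{supp}m$, there is a measure $\pi$ on geodesics starting at $y$ with $(e_1)_\#\pi=m|_B$ and $(e_t)_\#\pi\le t^{-N}m$ for $0<t\le1$.
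* **$p$-Poincaré on $U$**, with constant $P\ge1$. For $f\in W^{1,p}(m)$ and each ball $B$ of radius $r$ centred in $\operatorname{supp}m$ with $PB\subset U$,
$$\langle|f-\langle f\rangle_B|\rangle_B\le Pr\,\langle|\nabla f|_p^p\rangle_{PB}^{1/p}.$$
* **Infinitesimally Hilbertian on $U$.** For $f,g\in W^{1,2}(m)$,
$$|\nabla(f+g)|_2^2+|\nabla(f-g)|_2^2=2|\nabla f|_2^2+2|\nabla g|_2^2\quad m\text{-a.e. on }U.$$

Ohta's MCP(K,N) [O] implies MC(N′) on every bounded $U$. Here $N'$ depends only on $K,N,\operatorname{diam}U$, and tends to $N$ as $\operatorname{diam}U\to0$. For $K<0$ this follows from $\sinh(t\theta)/\sinh\theta\ge t^{\theta\coth\theta}$. The MCP class contains spaces satisfying no CD condition, such as the Heisenberg group [J].

### Best previous results

* Gigli, Mondino and Savaré [GMS] proved Mosco convergence of the Cheeger energies for $p=2$ under a *global* CD(K,∞) bound. Ambrosio and Honda [AH] proved Γ-convergence for all $p$ under a global RCD(K,∞) bound.
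* Nobili, Renzi and Vitillaro [NRV, Theorems 1.1, 1.2] treated all $p$ for spaces that are $q$-essentially non-branching for every $q$. They obtain Mosco convergence under CD(K,N) with $N<\infty$ and finite measures. Under MCP(K,N) they obtain $\mathrm{Ch}_p(f)\le2^N\liminf\mathrm{Ch}_p(f_n)$, which does not pass the parallelogram identity to the limit.
* Ambrosio, Nobili, Renzi and Vitillaro [ANRV, Theorems 1.1, 1.3] proved stability of $\mathrm{RCD}_{loc}(K(\cdot),N(\cdot))$, and local Mosco convergence for $p=2$, for finite-dimensional spaces. Their infinite-dimensional versions [ANRV, Theorems 8.1, 8.2] assume the *strong* CD condition, which they derive from $\mathrm{RCD}_{loc}$ when the measure is locally doubling. Without these assumptions they treat asymptotically nonnegative curvature [ANRV, Proposition 5.1].

### New results

**Theorem A.** *Let $U\subset Z$ be open, and let each $m_n$ be infinitesimally Hilbertian on $U$. Suppose that either all $m_n$ satisfy CD(K,∞) on $U$, or all $m_n$ satisfy MC(N) on $U$. Then $m$ is infinitesimally Hilbertian on $U$.*

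Following [ANRV], an open subset $\Omega$ of a metric measure space is $\mathrm{RCD}_{loc}(K(\cdot),\infty)$ with local radius $r(\cdot)$ if it is infinitesimally Hilbertian and CD(K(x),∞) holds on $B(x,r(x)/2)$ for each $x\in\Omega$. As is implicit there, we take these balls to lie in $\Omega$.

**Corollary B.**

1. *Let $X_n\to X_\infty$ in the pmG sense, and let $\Omega_n\subset X_n$ and $\Omega_\infty\subset X_\infty$ be open. Suppose $\Omega_n$ is $\mathrm{RCD}_{loc}(K_n(\cdot),\infty)$ with local radius $r_n$. Suppose each $x\in\Omega_\infty$ is a limit of points $y_n\in\Omega_n$ with*
$$r_\infty(x):=\liminf r_n(y_n)>0,\qquad K_\infty(x):=\liminf K_n(y_n)>-\infty.$$
*Then $\Omega_\infty$ is $\mathrm{RCD}_{loc}(K_\infty(\cdot),\infty)$ with local radius $r_\infty$. If $r_\infty(x)=\infty$ for some $x$, then $X_\infty$ is $\mathrm{RCD}(K_\infty(x),\infty)$.*
2. *The class of infinitesimally Hilbertian MCP(K,N) spaces is closed under pointed measured Gromov–Hausdorff convergence.*

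In particular, every tangent of an infinitesimally Hilbertian MCP(K,N) space is infinitesimally Hilbertian. Without a curvature assumption this fails even for rectifiable Ahlfors regular spaces [LPR].

**Theorem C.** *Let $\Omega\subset Z$ be open and $1\le p<\infty$. Suppose each point of $\Omega\cap\operatorname{supp}m$ has a neighbourhood $U$ on which one of the following holds for all large $n$, with constants independent of $n$:*

* *(i) $m_n$ satisfies CD(K,∞);*
* *(ii) $p>1$, and $m_n$ satisfies MC(N) and the $p$-Poincaré inequality.*

*Let $f_n\rightharpoonup f$ in $L^p$.*

* *(a) If $p>1$, $f_n\in W^{1,p}(m_n)$ and $|\nabla f_n|_p\rightharpoonup G$ in $L^p$, then $G$ is a $p$-weak upper gradient of $f$ on $\Omega$.*
* *(b) If $p=1$ and $f_n\in BV(m_n)$, then $|Df|(V)\le\liminf|Df_n|(V)$ for all open $V\subset\Omega$.*
* *(c) If $\operatorname{supp}f\subset\Omega$, then $\mathrm{Ch}_p(f)\le\liminf\mathrm{Ch}_p(f_n)$.*

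Recovery sequences always exist [G, Theorem 4.4]. Hence (c) gives Mosco convergence at every $f$ supported in $\Omega$, and full Mosco convergence if $\Omega=Z$.

The Poincaré hypothesis in (ii) is automatic for essentially non-branching MCP(K,N) spaces [vR, CM]. So for $p>1$ the constant $2^N$ of [NRV] becomes $1$. The hypothesis is also automatic when $p>N$ (Remark 7). We do not claim Mosco convergence under MC(N) alone when $p\le N$. Theorem A needs no Poincaré hypothesis.

**Corollary D.** *Suppose each point of $\operatorname{supp}m$ has a neighbourhood on which $m$ satisfies CD(K,∞) for some $K$. Let $p,s\in(1,\infty)$ and $f\in W^{1,p}(m)$, with $f,|\nabla f|_p\in L^s(m)$. Then $f\in W^{1,s}(m)$ and $|\nabla f|_s=|\nabla f|_p$.*

Independence of the exponent was known for RCD(K,∞) spaces [GH], under doubling and Poincaré assumptions [C], and under a bounded interpolation property for all transport exponents [GN].

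**Method.** In the CD case we transfer couplings from $m$ to $m_n$, as in [NRV]. The new step is to solve a separate quadratic transport problem for each level of the function. This makes uniqueness of geodesics unnecessary. In the MC case we pass to the limit in a weak Laplacian comparison inequality that is linear in the gradient, and then blow up.

## 2. Standard facts

We write $\operatorname{lip}$ and $\operatorname{lip}_a$ for the local and the asymptotic Lipschitz constant. The latter is upper semicontinuous.

**Weak convergence** [GMS, AH]. For $p>1$, bounded sequences in $L^p(m_n)$ have weakly convergent subsequences. If $0\le g_n\rightharpoonup G$ in $L^p$, then
$$\int\varphi G^p\,dm\le\liminf\int\varphi g_n^p\,dm_n,\qquad \limsup\int_Ag_n\,dm_n\le\int_AG\,dm \tag{1}$$
for bounded continuous $\varphi\ge0$ and closed bounded $A$.

**Sobolev functions** [AGS, ACD, AILP]. A $q$-test plan is a probability measure $\pi$ on absolutely continuous curves such that $|\dot\gamma_t|\in L^q(\pi\otimes dt)$ and $(e_t)_\#\pi\le C_\pi m$ for all $t$.

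Let $p>1$ and $f,G\in L^p(m)$. We call $G\ge0$ a *$p$-weak upper gradient of $f$ on an open set $V$* if the following holds for every $q$-test plan and almost every curve: on $\{t\in(0,1):\gamma_t\in V\}$, the function $f\circ\gamma$ is $W^{1,1}_{loc}$ and $|(f\circ\gamma)'|\le G(\gamma)|\dot\gamma|$ a.e.

By restricting to rational time intervals, it suffices to check plans whose curves lie in $V$. By separability, the property passes to arbitrary unions of open sets.

The space $W^{1,p}(m)$ consists of the functions having such a gradient on $Z$. The least one is $|\nabla f|_p$, and $\mathrm{Ch}_p(f)=\int|\nabla f|_p^p\,dm$, with value $+\infty$ outside $W^{1,p}$. We use the following facts.

* *Locality:* $|\nabla f|_p=|\nabla g|_p$ a.e. on $\{f=g\}$.
* For Lipschitz $F$ with bounded support, $|\nabla F|_p\le\operatorname{lip}(F|_{\operatorname{supp}m})\le\operatorname{lip}_aF$ a.e.
* *Closure:* if $f_k\rightharpoonup f$ and $|\nabla f_k|_p\rightharpoonup G$ in $L^p(m)$, then $f\in W^{1,p}(m)$ and $|\nabla f|_p\le G$.
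* *Density in energy:* for $f\in W^{1,p}(m)$ there are Lipschitz $u_k$ with bounded support such that $u_k\to f$ and $\operatorname{lip}_au_k\to|\nabla f|_p$ in $L^p(m)$.

**BV functions.** For $f\in L^1(m)$ and open $V$, $|Df|(V)$ is the $L^1(V)$-relaxation of $\int_V\operatorname{lip}u\,dm$ from locally Lipschitz functions. It extends to a Borel measure [AD], and $\mathrm{Ch}_1(f)=|Df|(Z)$. By a theorem of Di Marino (see [NRV, Theorem 2.6]),
$$|Df|(V)=\sup_\pi\frac{\int(f(\gamma_1)-f(\gamma_0))\,d\pi}{C_\pi L_\pi}. \tag{2}$$
Here $\pi$ ranges over $\infty$-test plans whose curves stay a fixed positive distance from $Z\setminus V$, and $L_\pi$ is the essential supremum of the speed.

**Bounded interpolation.** The following is Rajala's theorem [R], in the local form [ANRV, Theorem 4.1].

> **(R)** Suppose $m$ satisfies CD(K,∞) on $B(x,8r)$. Put $B=B(x,r)$ and $\Lambda=e^{K^-r^2}$. Any two measures $\mu_0,\mu_1\le m|_B$ of equal mass are joined by a geodesic plan $\pi$, optimal for the cost $d^2$, with $(e_t)_\#\pi\le\Lambda m$ for all $t$.

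## 3. The curvature-dimension case

Fix a ball $B$. Call a measure $\alpha$ on $Z\times Z$ *admissible for $m$* if both marginals are at most $m|_B$. Call it *of type $(A,h)$* if it is concentrated on $\{(x,y):x\in A,\ d(x,y)\le h\}$, where $A$ is bounded. Write $\Delta f(x,y)=f(y)-f(x)$.

### 3.1. A transport inequality

**Lemma 1.** *Suppose the conclusion of (R) holds for $m$ on $B$. Let $f$ be locally Lipschitz and $g=\operatorname{lip}f$, or let $f\in W^{1,p}(m)$ and $g=|\nabla f|_p$. If $\alpha$ is admissible of type $(A,h)$ and $0\le\lambda<\sigma$, then*
$$(\sigma-\lambda)\int(\Delta f-\sigma h)^+\,d\alpha\le\Lambda\sigma h\int_{A^{2h}}(g-\lambda)^+\,dm. \tag{3}$$

*Proof.* By density in energy we may take $f$ locally Lipschitz. Put $\varepsilon=\sigma h$. For $c\in\mathbb R$, restrict $\alpha$ to $\{f(x)\le c,\ f(y)\ge c+\varepsilon\}$. Let $M(c)$ be the mass of this restriction, and let $\pi_c$ be the plan given by (R) between its marginals. With $\ell=d(\gamma_0,\gamma_1)$, optimality gives
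$$\int\ell^2\,d\pi_c\le h^2M(c).$$

Almost every curve starts in $A\cap\{f\le c\}$ and ends in $\{f\ge c+\varepsilon\}$. Hence $\ell>0$ and, with $w_c=(g-\lambda)^+1_{\{c<f<c+\varepsilon\}}$,
$$\frac\varepsilon\ell\le\lambda+\int_0^1w_c(\gamma_t)\,dt.$$
Since $(\ell-h)^2(\ell+2h)\ge0$, we have $1/\ell\ge(3h^2-\ell^2)/(2h^3)$. It follows that
$$\varepsilon\,\frac{3h^2-\ell^2}{2h^3}-\lambda\le\int_0^1(w_c1_{A^{2h}})(\gamma_t)\,dt.$$
Indeed, if $\ell\le2h$ the curve stays in $A^{2h}$, and if $\ell>2h$ the left side is negative.

Integrating against $\pi_c$ gives
$$(\sigma-\lambda)M(c)\le\Lambda\int_{A^{2h}}w_c\,dm.$$
Now integrate in $c$, using $\int M(c)\,dc=\int(\Delta f-\varepsilon)^+d\alpha$ and $\int w_c\,dc=\varepsilon(g-\lambda)^+$. ∎

Taking $\lambda=0$, dividing by $\sigma$ and letting $\sigma\downarrow0$ gives
$$\int(\Delta f)^+\,d\alpha\le\Lambda h\,\nu(A^{2h}),\qquad \nu=gm. \tag{4}$$
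This also holds for $f\in BV(m)$ with $\nu=|Df|$. To see this, take an optimal sequence $u_k$ for $|Df|(Z)$. Lower semicontinuity on the open complement of $A^{2h}$ gives $\limsup\int_{A^{2h}}\operatorname{lip}u_k\,dm\le|Df|(A^{2h})$.

**Lemma 2.** *Suppose $(f,g)$ and $(-f,g)$ satisfy (3) for all $\alpha,A,h,\lambda,\sigma$ as above. Then for every $p\in(1,\infty)$ with $g\in L^p(m)$ and every admissible $\alpha$,*
$$\int|\Delta f|\,d\alpha\le C(p,\Lambda)\,\|g\|_{L^p(m)}\|d\|_{L^q(\alpha)}. \tag{5}$$

*Proof.* Fix $\tau>0$. For $k\in\mathbb Z$ put $h_k=2^k\tau$ and $\sigma_k=2^{k(q-1)}$. Let $\alpha_k$ be the restriction of $\alpha$ to $\{h_k/2<d\le h_k\}$. Inequality (3) with $\lambda=\sigma_k/2$ gives
$$\int(\Delta f)^+d\alpha_k\le\sigma_kh_k\,\alpha_k(Z^2)+2\Lambda h_k\int(g-\sigma_k/2)^+dm.$$
We have $\sigma_kh_k\le\tau(2d/\tau)^q$ $\alpha_k$-a.e. Also
$$\sum_kh_k(g-\sigma_k/2)^+\le\tau g\sum_{2^k<(2g)^{p-1}}2^k\le\tau(2g)^p.$$
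Summing over $k$,
$$\int(\Delta f)^+d\alpha\le2^q\tau^{1-q}\int d^q\,d\alpha+2^{p+1}\Lambda\tau\int g^p\,dm.$$
Optimize in $\tau$, and repeat the argument for $-f$. ∎

### 3.2. Passing to the limit

**Lemma 3.** *Suppose the conclusion of (R) holds on $B$ for all large $n$, with the same $\Lambda$. Let $f_n\rightharpoonup f$ in $L^p$. If $p>1$ and $|\nabla f_n|_p\rightharpoonup G$, then there is $C$ such that, for $\alpha$ admissible for $m$,*
$$\Big|\int\Delta f\,d\alpha\Big|\le\Lambda h\int_{A^{3h}}G\,dm\quad\text{if $\alpha$ is of type }(A,h), \tag{6}$$
$$\int|\Delta f|\,d\alpha\le C\|d\|_{L^q(\alpha)}. \tag{7}$$
*If $p=1$ and $f_n\in BV(m_n)$, then (6) holds with right side $\Lambda h\liminf|Df_n|(A^{3h})$.*

*Proof.* By inner regularity we may assume $\alpha$ is concentrated on $S\times S$, with $S\subset B\cap\operatorname{supp}m$ compact. For small $\varepsilon>0$, choose finitely many continuous $\varphi_i\ge0$ with $\sum\varphi_i\le1$ on $Z$ and $\sum\varphi_i=1$ on $S$. We require that their supports lie in $B$ and have diameter at most $\varepsilon$, and that $m(\varphi_i):=\int\varphi_i\,dm>0$.

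Put $c_n=\max\{1,\max_i m(\varphi_i)/m_n(\varphi_i)\}$, so that $c_n\to1$. Define
$$\alpha_n=\frac1{c_n}\sum_{i,j}\alpha(\varphi_i\otimes\varphi_j)\ \frac{\varphi_im_n}{m_n(\varphi_i)}\otimes\frac{\varphi_jm_n}{m_n(\varphi_j)}.$$
Its marginal densities are at most $\sum\varphi_i$, so it is admissible for $m_n$. The measure $c_n\alpha_n$ arises from $\alpha$ by moving each coordinate by at most $\varepsilon$. Hence $\|d\|_{L^q(\alpha_n)}\le\|d+2\varepsilon\|_{L^q(\alpha)}$. If $\alpha$ is of type $(A,h)$, then $\alpha_n$ is of type $(A^\varepsilon,h+2\varepsilon)$.

Weak convergence gives
$$\int\Delta f_n\,d\alpha_n\to\int\Delta(Q_\varepsilon f)\,d\alpha,\qquad Q_\varepsilon f=\sum_i\varphi_i\frac{m(f\varphi_i)}{m(\varphi_i)}.$$
The operator $Q_\varepsilon$ is a contraction of $L^1(B,m)$, and $|Q_\varepsilon u-u|\le\varepsilon\operatorname{Lip}(u)$ on $S$ for Lipschitz $u$. Thus $Q_\varepsilon f\to f$ in $L^1(S,m)$.

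Apply (4) to $\pm f_n$ and $\alpha_n$, let $n\to\infty$, and then let $\varepsilon\to0$. This gives the assertion for $p=1$ and, by (1), gives (6). In the same way, (5) gives $|\int\Delta f\,d\alpha|\le C\|d\|_{L^q(\alpha)}$. Restricting $\alpha$ to $\{\Delta f>0\}$ and to $\{\Delta f<0\}$ gives (7). ∎

### 3.3. From couplings to upper gradients

**Proposition 4.** *Let $p>1$ and $f,G\in L^p(m)$, with $G\ge0$. If (6) and (7) hold, then $\Lambda G$ is a $p$-weak upper gradient of $f$ on $B$.*

*Proof.* Let $\pi$ be a $q$-test plan whose curves lie in $B$.

*Step 1: $f$ is Sobolev along almost every curve.* For $t\le1-h$ put
$$D_h(\gamma,t)=\frac{f(\gamma_{t+h})-f(\gamma_t)}h,\qquad E_h(\gamma,t)=\frac1h\int_t^{t+h}|\dot\gamma_s|^q\,ds,$$
and set both to zero for $t>1-h$. Let $H$ be a Borel set of pairs $(\gamma,t)$, with sections $H_t$. Apply (7) to $C_\pi^{-1}(e_t,e_{t+h})_\#(\pi|_{H_t})$, integrate in $t$, and use Jensen's inequality. This gives
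$$\int_H|D_h|\,d\pi\,dt\le C'\Big(\int_HE_h\,d\pi\,dt\Big)^{1/q}.$$
The sequence $E_{1/k}$ converges in $L^1(\pi\otimes dt)$. So $D_{1/k}$ is bounded in $L^1$ and uniformly integrable, and a subsequence converges weakly to some $D\in L^1$.

Test against $1_\Gamma(\gamma)\zeta(t)$, with $\Gamma$ Borel and $\zeta$ in a countable dense subset of $C_c^1(0,1)$. This shows that $f\circ\gamma\in W^{1,1}(0,1)$ for almost every $\gamma$. Let $f_\gamma$ denote its absolutely continuous representative.

*Step 2: good times.* For $w\in L^1(\pi)$, let $\rho^w_t$ be the density of $(e_t)_\#(w\pi)$. The map $t\mapsto\rho_t^w\in L^1(m)$ is bounded and weakly measurable, hence Bochner integrable. For each $t$, the map $w\mapsto\rho^w_t$ is an $L^1$ contraction. Since $L^1(\pi)$ is separable, almost every $t$ is a Lebesgue point of $\rho^w$ for all $w$ simultaneously.

Call such a time $t$ *good* if, in addition, for almost every $\gamma$ we have $f(\gamma_t)=f_\gamma(t)$ and both $f_\gamma'(t)$ and $|\dot\gamma_t|$ exist. Almost every $t$ is good.

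*Step 3: the sharp bound.* Fix a good $t$, and suppose that $f_\gamma'(t)>\Lambda G(\gamma_t)|\dot\gamma_t|$ on a set of positive $\pi$-measure. Then there are $a,b,v,h_0>0$ with $a>bv$, and a set $\Gamma$ of positive measure, such that for $\gamma\in\Gamma$ and $0<h<h_0$,
$$\Lambda G(\gamma_t)\le b,\qquad d(\gamma_t,\gamma_{t+h})\le vh,\qquad f_\gamma(t+h)-f_\gamma(t)\ge ah.$$

Let $\rho$ be the density of $(e_t)_\#(\pi|_\Gamma)$. Choose a compact set $A\subset B\cap\{\rho>0\}\cap\{\Lambda G\le b\}$ with $m(A)>0$. Put $w=1_\Gamma\cdot(1_A/\rho)\circ e_t$, so that $\rho_t^w=1_A$. By Step 2 there are $h_j\downarrow0$ such that $t+h_j$ is good and $\rho_j:=\rho^w_{t+h_j}\to1_A$ in $L^1(m)$.

The measure
$$\alpha_j=(e_t,e_{t+h_j})_\#\Big(\frac{w}{\max\{1,\rho_j\circ e_{t+h_j}\}}\,\pi\Big)$$
is admissible of type $(A,vh_j)$. Its mass is $\int\min\{\rho_j,1\}\,dm$, which tends to $m(A)$. By (6),
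$$ah_j\,\alpha_j(Z^2)\le\Lambda vh_j\int_{A^{3vh_j}}G\,dm.$$
Dividing by $h_j$ and letting $j\to\infty$ gives $a\,m(A)\le bv\,m(A)$, a contradiction. The same argument applies to $-f$. ∎

### 3.4. Proof of Theorem C(a), (b) under hypothesis (i)

Let $p>1$. By (R), Lemma 3 and Proposition 4, $e^{K^-r^2}G$ is a weak upper gradient of $f$ on $B(x,r)$ whenever $B(x,8r)\subset U$. Such balls, with arbitrarily small radii, cover $U$. Hence $(1+\varepsilon)G$ is a weak upper gradient on $U$ for each $\varepsilon>0$, and so is $G$.

Let $p=1$. First let $V$ be an open subset of one such ball, and let $\pi$ be as in (2). Let $A$ be the closure of the union of its curves, and choose $k$ so large that $A^{3L_\pi/k}\subset V$. Apply Lemma 3 to $C_\pi^{-1}(e_{i/k},e_{(i+1)/k})_\#\pi$ with $h=L_\pi/k$, and sum over $0\le i<k$. By (2),
$$|Df|(V)\le\Lambda\liminf|Df_n|(V).$$

Now let $V\subset\Omega$ be any open set for which the liminf is finite. By the last inequality, $|Df|$ is locally finite in $V$. Cover $V\cap\operatorname{supp}m$ by countably many balls $B_i\subset V$ as above, with $\Lambda\le1+\varepsilon$ and $|Df|(\partial B_i)=0$. The disjoint open sets $V_i=B_i\setminus\bigcup_{j<i}\overline{B_j}$ cover $V$ up to a $|Df|$-null set. Sum the inequality over the $V_i$, use Fatou's lemma, and let $\varepsilon\to0$. ∎

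## 4. The measure contraction case

In this section $p>1$ and all $m_n$ satisfy MC(N) on $U$. The definition gives
$$m_n(B(y,tr))\ge t^Nm_n(B(y,r))\qquad(y\in\operatorname{supp}m_n,\ B(y,r)\subset U,\ 0<t\le1). \tag{8}$$
Each point of $\operatorname{supp}m$ is a limit of points of $\operatorname{supp}m_n$. Approximating the radius from below, we see that (8) also holds for $m$. So $m$ is locally doubling in $U$, and the Lebesgue differentiation theorem holds there.

### 4.1. The pointwise estimate

**Proposition 5.** *Let $V\subset U$ be a ball and $f\in L^p(m)$. Let $f_n\in W^{1,p}(m_n)$ with $g_n:=|\nabla f_n|_p\rightharpoonup G$ in $L^p$. Suppose that*
$$\int\Theta(z,f_n)\,dm_n\to\int\Theta(z,f)\,dm,\qquad\int\Theta(z,f_n)g_n\,dm_n\to\int\Theta(z,f)G\,dm \tag{9}$$
*for every bounded Lipschitz $\Theta:Z\times\mathbb R\to\mathbb R$ vanishing for $z\notin V$. Then every Lipschitz $F:Z\to\mathbb R$ satisfies*
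$$\operatorname{lip}(F|_{\operatorname{supp}m})\le G\quad m\text{-a.e. on }V\cap\{f=F\}.$$

*Proof.* Fix a smooth $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Let $\Phi\ge0$ be smooth and bounded, with $0\le\Phi'\le1$ and $\Phi''$ bounded. Let $c\in\mathbb R$ and $\lambda\ge0$, and write $d_y=d(y,\cdot)$.

*Step 1: an inequality for $m_n$.* Let $y\in\operatorname{supp}m_n$ and $B=B(y,s)\subset U$. Let $u$ be Lipschitz and $g=\operatorname{lip}_au$. Put
$$w=u-c-\lambda d_y,\qquad v=\Phi(w)\psi(d_y/s),$$
$$H=d_y\,\Phi'(w)(g-\lambda)\,\psi(d_y/s)+\Phi(w)\,\frac{d_y}s\,\psi'(d_y/s).$$
We claim that
$$\int(H+Nv)\,dm_n\ge0. \tag{10}$$

Along a geodesic starting at $y$ we have $d_y(\gamma_t)=t\,d_y(\gamma_1)$. Hence $t(v\circ\gamma)'(t)\le H(\gamma_t)$ for almost every $t$. Let $\pi$ be given by MC(N), and put $\mu_t=(e_t)_\#\pi$. Since $v\ge0$ vanishes outside $B$,
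$$(1-t^{-N})\int v\,dm_n\le\int v\,d\mu_1-\int v\,d\mu_t\le\int_t^1\frac1\tau\int H\,d\mu_\tau\,d\tau.$$
The measure $\mu_\tau$ is at most $\tau^{-N}m_n|_B$ and has mass $m_n(B)$. So $\mu_\tau\to m_n|_B$ in total variation as $\tau\uparrow1$. Since $H$ is bounded, dividing by $1-t$ and letting $t\uparrow1$ proves (10).

By density in energy, (10) also holds with $(u,g)=(f_n,g_n)$.

*Step 2: the limit inequality.* Let $y\in\operatorname{supp}m$ with $B(y,2r)\subset V$, and let $0<s\le r$. Apply (10) at points $y_n\in\operatorname{supp}m_n$ converging to $y$. The integrand has the form $\Theta_1(z,f_n)+\Theta_2(z,f_n)g_n$. Replacing $y_n$ by $y$ changes $\Theta_1$ and $\Theta_2$ uniformly by $o(1)$. So (9) shows that (10) holds for $m$ with $(u,g)=(f,G)$.

Put
$$I(s)=\int\Phi(f-c-\lambda d_y)\,\psi(d_y/s)\,dm,\qquad J=\int_{B(y,r)}(G-\lambda)^+dm.$$
The limit inequality gives $sI'(s)-NI(s)\le sJ$, that is, $(s^{-N}I)'\le s^{-N}J$. Integrating over $[\delta r,r]$, for $0<\delta<1$, we get
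$$I(r)\le\delta^{-N}\big(I(\delta r)+rJ\big). \tag{11}$$
By uniform approximation, (11) holds for $\Phi(a)=T_r(a):=\min\{a^+,r\}$.

*Step 3: blow-up.* Let $F$ be $L$-Lipschitz and $E=V\cap\{f=F\}$. Let $y\in E\cap\operatorname{supp}m$ be a density point of $E$ and a Lebesgue point of $G$. Fix $\delta$, write $B_r=B(y,r)$, and choose
$$\lambda=G(y),\qquad c=F(y)+L\delta r,\qquad\Phi=T_r.$$
Then $J=o(m(B_r))$ as $r\to0$. Since $f\le c$ on $E\cap B_{\delta r}$, we also have $I(\delta r)\le r\,m(B_r\setminus E)=o(r\,m(B_r))$. By (11), the function $u_r=T_r(F-c-\lambda d_y)$ satisfies
$$\int_{B_{r/2}}u_r\,dm\le I(r)+r\,m(B_r\setminus E)=o(r\,m(B_r)).$$

Let $z\in\operatorname{supp}m\setminus\{y\}$ be close to $y$. Take $r=4d(y,z)$ and write $u_r(z)=\theta r$, where $0\le\theta\le1$. Put $\kappa=1/(4(1+L+\lambda))$. Since $u_r$ is $(L+\lambda)$-Lipschitz, $u_r\ge\theta r/2$ on $B(z,\kappa\theta r)\subset B_{r/2}$. By (8), this ball has measure at least
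$$(\kappa\theta/2)^Nm(B(z,2r))\ge(\kappa\theta/2)^Nm(B_r).$$
Hence $\theta\to0$ as $z\to y$, which gives
$$F(z)-F(y)\le\big(G(y)+4L\delta+o(1)\big)\,d(y,z).$$
Let $\delta\to0$. Applying the same argument to $-f_n,-f,-F$ completes the proof. ∎

### 4.2. Compactness

The next lemma is the usual discrete convolution argument (compare [HK]), carried out for varying measures. It is not needed for Theorem A.

**Lemma 6.** *Suppose also that the $m_n$ satisfy the $p$-Poincaré inequality on $U$ with constant $P$. Let $f_n\rightharpoonup f$ and $g_n=|\nabla f_n|_p\rightharpoonup G$ in $L^p$. Then each $x\in U\cap\operatorname{supp}m$ is the centre of a ball $V$ such that:*

1. *(9) holds;*
2. *$f$ agrees on $V$ with some $\tilde f\in W^{1,p}(m)$;*
3. *up to a null set, $V$ is covered by countably many sets $\{f=F_k\}$, with $F_k$ Lipschitz of bounded support.*

*Proof.* Take $R$ so small that all balls below lie in $U$, and put $V'=B(x,R)$. For $0<\delta<R$, let $\{z_i\}$ be a maximal $\delta$-separated subset of $\operatorname{supp}m\cap B(x,2R)$. By (8) it is finite, and the balls $B(z_i,11P\delta)$ have bounded overlap. Constants $C$ below are independent of $\delta$ and $n$.

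Put
$$\eta_i=\min\{1,(3-d_{z_i}/\delta)^+\},\qquad\varphi_i=\frac{\eta_i}{\max\{1,\sum_j\eta_j\}}.$$
Then $\operatorname{lip}_a\varphi_i\le C/\delta$, and $\sum\varphi_i=1$ on the open set $W=\bigcup B(z_i,2\delta)$. Define
$$a_i^n=\frac{m_n(f_n\eta_i)}{m_n(\eta_i)},\qquad a_i=\lim_na_i^n=\frac{m(f\eta_i)}{m(\eta_i)},\qquad f^\delta=\sum_ia_i\varphi_i.$$
Choose $z_i^n\in\operatorname{supp}m_n$ converging to $z_i$, and put $B_i^n=B(z_i^n,10\delta)$.

Suppose $d(z_i,z_j)\le6\delta$ and $n$ is large. Then $\eta_j$ is supported in $B_i^n$, and $m_n(\eta_j)\ge m_n(B_i^n)/C$ by (8). The Poincaré inequality therefore gives, with averages taken for $m_n$,
$$\langle|f_n-a_j^n|\rangle_{B_i^n}\le C\delta\,\langle g_n^p\rangle_{PB_i^n}^{1/p}. \tag{12}$$

Take $j=i$, multiply by $m_n(B_i^n)$ and sum over $i$. Hölder's inequality and bounded overlap give $\int_W|f_n-\sum a_i^n\varphi_i|\,dm_n\le C\delta$. The closed set $\overline{V'}\setminus W$ is $m$-null, so its $m_n$-measure tends to zero. Since $f_n$ is bounded in $L^p$, we obtain
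$$\int_{V'}|f-f^\delta|\,dm\le\limsup_n\int_{V'}|f_n-f^\delta|\,dm_n\le C\delta, \tag{13}$$
where the first inequality follows from weak convergence.

By (13) and Hölder's inequality, replacing $f_n$ and $f$ by $f^\delta$ in (9) causes asymptotic errors $O(\delta+\delta^{1/q})$. Since $\Theta(\cdot,f^\delta)\in C_{bs}(Z)$, assertion 1 follows for every $V\subset V'$.

On $B(z_i,\delta)$ we have $f^\delta-a_i=\sum_j(a_j-a_i)\varphi_j$, and only indices with $d(z_i,z_j)\le6\delta$ contribute. For these, (12) bounds $|a_j^n-a_i^n|$ by twice its right side. Letting $n\to\infty$ and summing over $i$ gives
$$\int_{V'}(\operatorname{lip}_af^\delta)^p\,dm\le C\liminf_n\sum_i\int_{PB_i^n}g_n^p\,dm_n\le C.$$
Jensen's inequality gives $\|f^\delta\|_{L^p(m)}\le C\|f\|_{L^p(m)}$.

Let $\chi$ be a Lipschitz cutoff supported in $V'$ and equal to $1$ near $x$. Then $\chi f^\delta$ is bounded in $W^{1,p}(m)$, and by (13) it converges to $\chi f$ in $L^1(m)$. The closure property gives assertion 2, with $\tilde f=\chi f$.

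Finally, for Lipschitz $u$, the Poincaré inequalities for $m_n$ hold with $\operatorname{lip}_au$ on the right side. By (8) and upper semicontinuity of $\operatorname{lip}_au$, they pass to $m$ with a larger constant. By density in energy they then hold for $\tilde f$. The telescoping estimate [HK, Theorem 3.2] gives, for $y,z$ near $x$ and outside a null set,
$$|\tilde f(y)-\tilde f(z)|\le Cd(y,z)\big(M(y)^{1/p}+M(z)^{1/p}\big).$$
Here $M$ is the maximal function of $|\nabla\tilde f|_p^p$ over small radii, which is finite a.e. So, near $x$ and outside a null set, $\tilde f$ is Lipschitz on each set $\{M\le k\}$. Extending from these sets proves assertion 3. ∎

**Remark 7.** MC(N) implies the $p$-Poincaré inequality for $p>N$. Indeed, for Lipschitz $u$ and $B=B(y,r)$, integrating along the contraction and using Jensen's inequality gives
$$\langle|u-u(y)|\rangle_B\le r\int_0^1t^{-N/p}\,dt\ \langle(\operatorname{lip}_au)^p\rangle_B^{1/p}.$$
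For $p>N+1$ the Poincaré inequality is due to Eriksson-Bique [E].

## 5. Proofs of the main results

**Proof of Theorem C.** Part (b), and part (a) near points satisfying (i), were proved in §3.4. Near a point satisfying (ii), take $V,\tilde f,F_k$ from Lemma 6. Locality and Proposition 5 give
$$|\nabla\tilde f|_p=|\nabla F_k|_p\le G\quad\text{a.e. on }V\cap\{f=F_k\}.$$
Thus $G$ is a weak upper gradient of $f$ on $V$. This holds trivially on $Z\setminus\operatorname{supp}m$, so taking unions proves (a).

For (c), pass to a subsequence realizing the liminf, which we may assume finite. If $p>1$, extract a weak limit $G$ of $|\nabla f_n|_p$. It is a weak upper gradient of $f$ on $\Omega$ and on $Z\setminus\operatorname{supp}f$, hence on $Z$. Now apply (1). If $p=1$, use (b) together with $|Df|(Z\setminus\operatorname{supp}f)=0$. ∎

**Proof of Theorem A.** Write $|\nabla u|$ and $|\nabla u|_{(n)}$ for the minimal $2$-weak upper gradients with respect to $m$ and $m_n$. Let $u$ be Lipschitz with bounded support, and let $G$ be a weak $L^2$ limit of a subsequence of $|\nabla u|_{(n)}$. We claim that $|\nabla u|\le G$ a.e. on $U$.

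In the CD case this is Theorem C(a) with $f_n=f=u$. In the MC case it is Proposition 5 with $f_n=f=F=u$. There, (9) holds because $\Theta(\cdot,u)\in C_{bs}(Z)$.

Fix $0\le\varphi\in C_{bs}(Z)$ supported in $U$. The claim and (1) give
$$\int\varphi|\nabla u|^2\,dm\le\liminf_n\int\varphi|\nabla u|_{(n)}^2\,dm_n.$$
Apply this to $u+v$ and $u-v$, where $v$ is also Lipschitz with bounded support. The parallelogram identity for $m_n$ and upper semicontinuity of $\operatorname{lip}_a$ yield
$$\begin{aligned}\int\varphi\big(|\nabla(u+v)|^2+|\nabla(u-v)|^2\big)dm&\le2\liminf_n\int\varphi\big(|\nabla u|_{(n)}^2+|\nabla v|_{(n)}^2\big)dm_n\\&\le2\int\varphi\big((\operatorname{lip}_au)^2+(\operatorname{lip}_av)^2\big)dm.\end{aligned}$$

Given $f,g\in W^{1,2}(m)$, approximate both in energy and use the closure property on the left side. Since $\varphi$ is arbitrary,
$$|\nabla(f+g)|^2+|\nabla(f-g)|^2\le2|\nabla f|^2+2|\nabla g|^2\quad\text{a.e. on }U.$$
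Replacing $(f,g)$ by $(f+g,f-g)$ gives the reverse inequality. ∎

**Proof of Corollary B.** (1) Under the stated hypotheses, the local entropy inequality passes to the limit with parameters $K_\infty$ and $r_\infty$. This is [ANRV, Theorem 3.8], which uses no dimension bound.

It remains to prove Hilbertianity. Let $x\in\Omega_\infty$, $\rho<r_\infty(x)/2$ and $K<K_\infty(x)$. For large $n$, the measure $m_n$ is infinitesimally Hilbertian and satisfies CD(K,∞) on $B(x,\rho)$. Theorem A shows that the limit is infinitesimally Hilbertian on this ball. These balls cover $\Omega_\infty$, and they cover $X_\infty$ if some $r_\infty(x)$ is infinite.

(2) MCP(K,N) is stable under pointed measured Gromov–Hausdorff convergence [O, Theorems 6.8, 6.11]. On each ball of $Z$ the approximating measures satisfy MC(N′) with a common $N'$, so Theorem A applies. ∎

When dimension bounds are present, they pass to the limit by the purely CD statement [ANRV, Theorem 3.14]. Together with Corollary B(1), this recovers [ANRV, Theorem 1.1].

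**Proof of Corollary D.** Put $G=|\nabla f|_p$. On each sufficiently small ball, (4) gives (6), and Lemma 2 with exponent $s$ gives (7) for the conjugate exponent of $s$. Proposition 4 and the covering argument of §3.4 show that $f\in W^{1,s}(m)$ and $|\nabla f|_s\le|\nabla f|_p$. In particular $|\nabla f|_s\in L^p(m)$, so we may exchange the roles of $p$ and $s$. ∎
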